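\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BI}{\mathcal{B}_I}

\begin{document}

\title{A short proof of the strong noise asymptotics\\ for the speed of a random front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fronts for the equation
\[
\partial_tu=\frac12\partial_x^2u+f(u)+\sigma\sqrt{u(1-u)}\,\dot W(t,x),\qquad t\ge0,\ x\in\R,
\]
with a continuous nonlinearity such that $|f(u)|\le K(u(1-u))^\gamma$. Mueller, Mytnik and Ryzhik proved that, for $\gamma>1/2$, the front speed satisfies $\sigma^2V(\sigma)\to c_f$ as $\sigma\to\infty$, where $c_f$ is the mean of $\int f(w(x))\,dx$ for the stationary interface $w$ of the equation with $f=0$. We give a short proof of this theorem. It rests on one inequality between expectations at a fixed time, and needs neither an invariance principle nor a renewal construction. The same argument covers the endpoint $\gamma=1/2$ and gives the rate $\sigma^2V(\sigma)=c_f+O(\sigma^{-2/9})$. We include short proofs of uniqueness in law and of the existence of the speed.
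\end{abstract}

\section{Introduction}

The invasion of the state $u\equiv0$ by the state $u\equiv1$ in the equation
\begin{equation}\label{eq:det}
\partial_tu=\frac12\partial_x^2u+f(u),\qquad f(0)=f(1)=0,
\end{equation}
is described, for the usual classes of nonlinearities, by a traveling wave $U(x-ct)$ with $U(-\infty)=1$ and $U(+\infty)=0$; see \cite{AW,Fisher}. The wave gains mass at the rate $c$, and only the reaction term creates mass. Therefore,
\begin{equation}\label{eq:detspeed}
c=\int_\R f(U(x))\,dx.
\end{equation}
This note is about a version of \eqref{eq:detspeed} for strongly perturbed fronts, and we derive it from the same balance of mass.

\subsubsection*{Fronts with Wright--Fisher noise}

Random reproduction in a finite population turns \eqref{eq:det} into
\begin{equation}\label{eq:u}
\partial_tu=\frac12\partial_x^2u+f(u)+\sigma\sqrt{u(1-u)}\,\dot W(t,x),
\end{equation}
where $\dot W$ is a space-time white noise and $\sigma>0$. We assume throughout that
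\begin{equation}\label{eq:f}
\text{$f$ is continuous on $[0,1]$ and } |f(u)|\le K\sqrt{u(1-u)}.
\end{equation}
The edges and the width of a measurable profile $h:\R\to[0,1]$ are
\[
L(h)=\inf\{x:h(x)<1\},\qquad R(h)=\sup\{x:h(x)>0\},\qquad \ell(h)=R(h)-L(h),
\]
and $\BI$ is the set of profiles with both edges finite. The front speed is defined by the following result of Mueller, Mytnik and Ryzhik \cite{MMR}, which we reprove in Section~\ref{sec:exist}.

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:f}, and let $u_0\in\BI$. Then \eqref{eq:u} has a $[0,1]$-valued solution, which is unique in law. Almost surely, $u_t\in\BI$ for all $t\ge0$, and $R(u_t)/t$ converges as $t\to\infty$ to a constant $V(\sigma)\in\R$ that does not depend on $u_0$.
\end{theorem}

For weak noise, the speed was studied by Mueller and Sowers \cite{MS}, by Mueller, Mytnik and Quastel \cite{MMQ} and, for non-Lipschitz $f$, by Barnes, Mytnik and Sun \cite{BMS}. Uniqueness for other classes of irregular drifts is proved in \cite{BMS2,KT}. For strong noise and $f(u)=u(1-u)$, Conlon and Doering \cite{CD} showed by duality that $\liminf_{\sigma\to\infty}\sigma^2V(\sigma)\ge1$.

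To state the general result, put $\eps=\sigma^{-4}$ and $v_t(x)=u_{\sigma^{-4}t}(\sigma^{-2}x)$. By the scaling of white noise, $v$ solves
\begin{equation}\label{eq:v}
\partial_tv=\frac12\partial_x^2v+\eps f(v)+\sqrt{v(1-v)}\,\dot W(t,x),
\end{equation}
and its speed $V_\eps$ is related to $V(\sigma)$ by
\begin{equation}\label{eq:scale}
V_\eps/\eps=\sigma^2V(\sigma).
\end{equation}
The solution of \eqref{eq:v} with $\eps=0$ is the continuous voter model, and we denote it by $w$. Mueller and Tribe \cite{MT} proved that $w$, viewed from its left edge, has a unique stationary law $\mu$; see Theorem~\ref{thm:MT} below. We set
\[
F(h)=\int_\R f(h(x))\,dx,\qquad c_f=\int F\,d\mu.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:f}, and let $u_0\in\BI$. Then $\int|F|\,d\mu<\infty$, and
\[
\lim_{\sigma\to\infty}\sigma^2V(\sigma)=c_f.
\]
More precisely, there are $C$ and $\sigma_0$, depending only on $K$, such that $|\sigma^2V(\sigma)-c_f|\le C\sigma^{-2/9}$ for all $\sigma\ge\sigma_0$.
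\end{theorem}

This contains the main result of \cite{MMR}, Theorem~1.2 there, which gives the limit under the stronger assumption $|f(u)|\le K(u(1-u))^\gamma$ with $\gamma>1/2$. The exponent $2/9$ is chosen for convenience.

The proof in \cite{MMR} works on time intervals of order $\eps^{-2}$, on which the displacement due to the drift is comparable to the fluctuations of the front. It requires a joint invariance principle for the edges and the Girsanov density, built on Tribe's coupling \cite{Tribe} of the interface with a Brownian motion. Two renewal constructions then give the upper and the lower bound. Our observation is that the fluctuations can be ignored, because they have mean zero. Subadditivity and the balance of mass give, for every $t$ and every initial profile,
\begin{equation}\label{eq:idea}
\Big|V_\eps t-\eps\int_0^t\E F(v_s)\,ds\Big|\le \ell(v_0)+\E\,\ell(v_t).
\end{equation}
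We use this with $t=\eps^{-10/9}$ and with $v_0$ drawn from a truncation of $\mu$. This time is so short that the Girsanov density is close to $1$, so we may replace $v$ by the stationary voter model. It is also long enough to make the right side negligible compared with $\eps t$. Both bounds on the speed follow at once. The finiteness of $c_f$ comes from using the same estimate at the times $t$ and $2t$.

Several ingredients are borrowed. The rescaling, the comparison with step functions, the change of measure to the voter model, and the use of mass to locate the front all appear in \cite{MMR}. Lemma~\ref{lem:edge} is a compressed form of the support estimates of \cite{Tribe} and \cite{MMR}. It uses the Laplace functional method for superprocesses \cite{DIP}, and the device from \cite{MMR} of removing the drift on a bounded interval. Subadditivity was applied to these fronts in \cite{CD}, and the variance argument in Lemma~\ref{lem:speed} is due to Kesten and Hammersley \cite{Ham}. Related results for weakly biased voter models on the lattice were obtained by Sun, Swart and Yu \cite{SSY1,SSY2} by other methods. No result of \cite{MMR} or \cite{Tribe} is invoked below. Apart from standard stochastic analysis and the facts listed in Section~\ref{sec:facts}, we rely only on the theorem of Mueller and Tribe that defines $\mu$.

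Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}. Section~\ref{sec:voter} contains one estimate for the voter model, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it.

\section{The proof of Theorem~\ref{thm:exist}}\label{sec:exist}

By scaling, it suffices to treat \eqref{eq:v} with a fixed $\eps\ge0$. The constants $C,c>0$ may change from line to line.

\subsection{Existence and other standard facts}\label{sec:facts}

Let $G_t$ be the heat kernel of $\frac12\partial_x^2$. A solution is an adapted $[0,1]$-valued field, continuous for $t>0$, that satisfies
\begin{equation}\label{eq:mild}
v_t(x)=G_t*v_0(x)+\int_0^t\!\!\int_\R G_{t-s}(x-y)\Big[\eps f(v_s(y))\,dy\,ds+\sqrt{v_s(y)(1-v_s(y))}\,W(dy\,ds)\Big]
\end{equation}
for some white noise $W$. This is equivalent to the weak form of \eqref{eq:v}; see \cite{Shiga94,Walsh}. We use three known facts.

\begin{itemize}
\item[(a)] \emph{Existence and comparison.} If $h\le h'$ belong to $\BI$, then there are solutions $v\le v'$, on one probability space, with the initial data $h$ and $h'$. They are limits of solutions with Lipschitz coefficients; see \cite[Corollary 2.4 and the proof of Theorem 2.6]{Shiga94} and \cite[Section 2]{BMS}. The data need not be continuous, as tightness is only needed for the integral term in \eqref{eq:mild}.
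\item[(b)] \emph{Uniqueness for the voter model.} For $\eps=0$, the solution is unique in law \cite{Shiga88}.
\item[(c)] \emph{Girsanov's theorem} \cite{Dawson}. Let $\eta$ be predictable, with $\int_0^t\!\int\eta^2\,dx\,ds$ bounded by a constant. Then $\dot W+\eta$ is a white noise on $[0,t]\times\R$ under the probability measure with density $\exp(-\int_0^t\!\int\eta\,dW-\frac12\int_0^t\!\int\eta^2\,dx\,ds)$.
\end{itemize}
We write $\theta(z)=f(z)/\sqrt{z(1-z)}$ for $0<z<1$, and $\theta(0)=\theta(1)=0$. Thus $|\theta|\le K$.

\subsection{A bound on the edges}

\begin{lemma}\label{lem:edge}
There are $C,c>0$, depending only on $\eps K$, such that every solution of \eqref{eq:v} with $v_0\in\BI$ satisfies, for all $t\ge1$ and $b\ge C(\eps Kt)^2$,
\[
\Pm\Big(\sup_{s\le t}R(v_s)>R(v_0)+b\Big)+\Pm\Big(\inf_{s\le t}L(v_s)<L(v_0)-b\Big)\le Ct^Ce^{-cb^2/t}.
\]
\end{lemma}

\begin{proof}
Since $1-v_t(-x)$ solves an equation of the same type, we consider only the right edge, and take $R(v_0)=0$. Fix an integer $j\ge3$, and put $I=[j-2,j+2]$ and $I'=[j-1,j+1]$. Let $B$ be the event that $v$ does not vanish identically on $[0,t]\times I'$. We will show that
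\begin{equation}\label{eq:B}
\Pm(B)\le Ct^C\exp(\eps^2K^2tj-cj^2/t).
\end{equation}
Summation over $j\ge b$ then gives the lemma, the case $b<3$ being trivial.

Let $\Qm$ be the measure in (c) with $\eta=\eps\theta(v)\1_{[0,2j]}(x)$. Under $\Qm$, the drift is switched off on $[0,2j]$. As $\int_0^t\!\int\eta^2\le2\eps^2K^2tj$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:PQ}
\Pm(B)\le e^{\eps^2K^2tj}\,\Qm(B)^{1/2}.
\end{equation}
The interval $I$ is at distance at least $j-2$ from the support of $v_0$ and from the remaining drift. Taking expectations in the mild form under $\Qm$, we obtain
\begin{equation}\label{eq:Y}
\E_\Qm Y\le Ct^2e^{-cj^2/t},\qquad\text{where } Y=\int_0^t\!\!\int_Iv_s(x)\,dx\,ds.
\end{equation}
It remains to bound $\Qm(B)$ in terms of $\E_\Qm Y$. Let $\tau=t\wedge\inf\{s:\max_Iv_s\ge1/2\}$.

We first estimate $\Qm(\tau<t)$. Let $\Gamma$ be the H\"older seminorm of order $1/5$ of $v$ on $[0,t]\times I$. The coefficients of the equation are bounded, and $G_s*v_0(x)$ is uniformly Lipschitz for $s\ge0$, $x\ge1$. Hence the usual application of Burkholder's inequality \cite[Chapter 3]{Walsh} bounds the $L^p(\Qm)$ norms of the increments of $v$ in this rectangle by $C_pt^C(|s-s'|+|x-x'|)^{1/4}$, and Kolmogorov's criterion gives $\E_\Qm\Gamma^2\le Ct^C$. If $\tau<t$, then $v\ge1/4$ on a quarter disc of radius $(4+4\Gamma)^{-5}$ in the rectangle, so that $Y(1+\Gamma)^{10}\ge c$. By H\"older's inequality,
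\begin{equation}\label{eq:tau}
\Qm(\tau<t)\le C\,\E_\Qm\big[Y^{1/6}(1+\Gamma)^{5/3}\big]\le Ct^C(\E_\Qm Y)^{1/6}.
\end{equation}

Next, fix a smooth $\chi:\R\to[0,1]$, supported in $(-2,2)$ and equal to $1$ on $[-3/2,3/2]$. For $\delta>0$, set
\[
\phi(x)=\frac{12\,\chi(x-j)}{(\delta+\operatorname{dist}(x,I'))^2},\qquad\lambda=\frac{36}{\delta^4}.
\]
Then, in the sense of measures and with $C$ independent of $\delta$,
\begin{equation}\label{eq:phi}
\tfrac12\phi''-\tfrac14\phi^2+\lambda\1_{I'}\le C\1_I.
\end{equation}
Indeed, the left side vanishes for $|x-j|<3/2$, except at the endpoints of $I'$, where $\phi'$ jumps down. Elsewhere, $\phi''$ is bounded uniformly in $\delta$. Since $v$ is continuous, we may use $\phi$ in the weak form of the equation, by mollification. Let
\[
U_s=\int_I v_s\phi\,dx+\lambda\int_0^s\!\!\int_{I'}v_r\,dx\,dr,
\]
so that $U\ge0$ and $U_0=0$. Before the time $\tau$ we have $v(1-v)\ge v/2$ on $I$. It\^o's formula and \eqref{eq:phi} give
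\[
\E_\Qm\big[1-e^{-U_\tau}\big]\le\E_\Qm\int_0^\tau e^{-U_s}\int_I v_s\big(\tfrac12\phi''+\lambda\1_{I'}-\tfrac14\phi^2\big)\,dx\,ds\le C\,\E_\Qm Y.
\]
On the event $B\cap\{\tau=t\}$, we have $U_\tau\to\infty$ as $\delta\to0$. Thus $\Qm(B\cap\{\tau=t\})\le C\,\E_\Qm Y$. Together with \eqref{eq:PQ}--\eqref{eq:tau}, this proves \eqref{eq:B}.
\end{proof}

In particular, on a bounded time interval, the suprema of $|L(v_s)|$ and $|R(v_s)|$ have exponential moments of all orders.

\subsection{Uniqueness and the Girsanov density}

For the voter model $w$ started from $h\in\BI$, define
\begin{equation}\label{eq:D}
N_t=\eps\int_0^t\!\!\int_\R\theta(w_s(x))\,W(dx\,ds),\qquad D_t=e^{N_t-\frac12\langle N\rangle_t},
\qquad\text{so that}\quad\langle N\rangle_t\le\eps^2K^2t\sup_{s\le t}\ell(w_s).
\end{equation}
Note that $N$ is a functional of $w$, since $\sqrt{w(1-w)}\,\dot W$ can be read off from the equation. We claim that any solution $v$ of \eqref{eq:v} with $v_0=h$ satisfies
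\begin{equation}\label{eq:girs}
\E\,\Phi(v)=\E\big[D_t\,\Phi(w)\big]
\end{equation}
for all measurable functionals $\Phi\ge0$ of the path on $[0,t]$. To see this, let $\tau_n$ be the first time $s$ at which the integral of $\theta^2$ along the path, over $[0,s]\times\R$, reaches $n$. By Lemma~\ref{lem:edge}, $\tau_n\to\infty$ almost surely, both for $v$ and for $w$. We use (c) to remove the drift of $v$ up to the time $t\wedge\tau_n$. By (b), the stopped process then has the law of the stopped voter model. This gives \eqref{eq:girs} with $\Phi\1_{\{\tau_n>t\}}$ in place of $\Phi$, and we let $n\to\infty$.

Hence, the law of $v$ is unique. We denote it by $\Pm^\eps_h$, and the expectation by $\E^\eps_h$. As usual, uniqueness implies the strong Markov property \cite[Section 4.4]{EK}.

\subsection{The speed}

Let $H=\1_{(-\infty,0]}$. Every $h\in\BI$ lies, almost everywhere, between $H(\cdot-L(h))$ and $H(\cdot-R(h))$. By (a) and uniqueness, if $Z$ is either of the edges $L$ and $R$, then
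\begin{equation}\label{eq:order}
\big(Z(v_t)-R(h)\text{ under }\Pm^\eps_h\big)\ \preceq\ \big(Z(v_t)\text{ under }\Pm^\eps_H\big)\ \preceq\ \big(Z(v_t)-L(h)\text{ under }\Pm^\eps_h\big).
\end{equation}
Here $\preceq$ means that the two processes can be coupled so as to be ordered at all times. The next lemma completes the proof of Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:speed}
There is $V_\eps\in\R$ such that
\begin{equation}\label{eq:sandwich}
\E^\eps_HL(v_t)\le V_\eps t\le\E^\eps_HR(v_t)\qquad\text{for all }t>0,
\end{equation}
and $R(v_t)/t\to V_\eps$ almost surely under $\Pm_h^\eps$, for every $h\in\BI$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, it suffices to take $h=H$. Write $X_t=R(v_t)$. By the Markov property and \eqref{eq:order}, the locally bounded functions
\[
\E X_t,\qquad-\E L(v_t),\qquad\log\E e^{\lambda X_t}\ \ (\lambda>0),\qquad\log\E\exp\Big(\sup_{s\le t}X_s\Big)
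\]
are subadditive in $t$. Fekete's lemma and the inequality $L\le R$ give
\[
V_\eps:=\lim_{t\to\infty}\frac{\E X_t}t=\inf_{t>0}\frac{\E X_t}t\ge\lim_{t\to\infty}\frac{\E L(v_t)}t=\sup_{t>0}\frac{\E L(v_t)}t,
\]
which proves \eqref{eq:sandwich}.

We prove almost sure convergence first along $t_n=2^nt_0$, for any $t_0>0$. Let $Y_n=\exp(X_{t_n}/2t_n)$. Subadditivity gives $\E Y_{n+1}^2\le(\E Y_n)^2$, that is, $\operatorname{Var}Y_n\le\E Y_n^2-\E Y_{n+1}^2$. The variances are therefore summable, and $Y_n-\E Y_n\to0$ almost surely. By Jensen's inequality and subadditivity, for $k\le n$,
\[
e^{V_\eps/2}\le\E Y_n\le\big(\E\exp(X_{t_k}/2t_n)\big)^{t_n/t_k}.
\]
The right side tends to $\exp(\E X_{t_k}/2t_k)$ as $n\to\infty$. Letting $k\to\infty$, we get $\E Y_n\to e^{V_\eps/2}$, and so $X_{t_n}/t_n\to V_\eps$ almost surely.

To fill the gaps, fix an integer $m\ge1$, and put $s_k=2^{k/m}$ and $\Delta_k=s_{k+1}-s_k$. We have just shown that $X_{s_k}=V_\eps s_k+o(\Delta_k)$. By subadditivity, $\E\exp(\sup_{s\le t}X_s)\le e^{C_0(t+1)}$ for some $C_0$. Given any stopping times $\tau_k\in[s_k,s_{k+1}]$, the strong Markov property, \eqref{eq:order} and the Borel--Cantelli lemma show that, almost surely,
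\[
\sup_{\tau_k\le s\le s_{k+1}}X_s\le X_{\tau_k}+(C_0+1)\Delta_k\qquad\text{for all large }k.
\]
We conclude that, for all large $k$ and all $s\in[s_k,s_{k+1}]$,
\[
V_\eps s_{k+1}-(C_0+2)\Delta_k<X_s\le V_\eps s_k+(C_0+2)\Delta_k.
\]
For the upper bound, take $\tau_k=s_k$. For the lower bound, let $\tau_k$ be the first time in $[s_k,s_{k+1}]$ at which it fails, and $\tau_k=s_{k+1}$ if there is none. This first time is attained because $X$ is lower semicontinuous, and for large $k$ a failure would force $X_{s_{k+1}}\le V_\eps s_{k+1}-\Delta_k$. Since $\Delta_k/s_k=2^{1/m}-1$ is arbitrarily small, $X_s/s\to V_\eps$.
\end{proof}

\section{The width of the voter model interface}\label{sec:voter}

We need the following part of Theorem 1 of \cite{MT}.

\begin{theorem}[\cite{MT}]\label{thm:MT}
There is a unique probability measure $\mu$ on the continuous profiles in $\BI$ such that, if $w_0$ has the law $\mu$, then so does $w_t(\cdot+L(w_t))$ for every $t\ge0$. Moreover, $\int\ell^p\,d\mu<\infty$ for all $0\le p<1$.
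\end{theorem}

The mean width under $\mu$ is infinite \cite{MT}, so we truncate. Let $A_t=\{h:\ell(h)\le t^{3/5}\}$. From now on, $t\ge1$ is so large that $\mu(A_t)\ge1/2$. We write $\bE_t$ for the expectation when $w_0$ has the law $\mu(\,\cdot\mid A_t)$, and we abbreviate $\ell_s=\ell(w_s)$. By stationarity,
\begin{equation}\label{eq:dom}
\text{under $\bE_t$, the law of $w_s(\cdot+L(w_s))$ is at most $\mu/\mu(A_t)$, for every $s\ge0$.}
\end{equation}

\begin{lemma}\label{lem:width}
There is $C$, depending only on $K$, such that for $0\le s\le t$ and $0<\eps\le t^{-4/5}$,
\[
\bE_t\,\ell_s\le Ct^{1/20},\qquad\bE_t\big[|D_t-1|\,\ell_s\big]\le C\eps t^{4/5}\,t^{1/20}.
\]
\end{lemma}

\begin{proof}
Let us call a random variable $\xi$ \emph{moderate} if, for every $\lambda>0$, $\bE_te^{\lambda|\xi|}$ is bounded by a constant depending only on $\lambda$ and $K$. Let $\ell^*=\sup_{s\le t}\ell_s$. By Lemma~\ref{lem:edge} for the voter model, for $y\ge1$ the probability that $\ell^*>(1+2y)t^{3/5}$ is at most
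\[
Ct^C\exp(-cy^2t^{1/5})\le C'e^{-cy^2/2}.
\]
Thus $\ell^*/t^{3/5}$ is moderate. We write $\ell_s\le\ell_s^{11/12}(\ell^*)^{1/12}$, and apply H\"older's inequality with the exponents $48$, $24/23$ and $48$. For any random variable $\xi\ge0$, this gives
\begin{equation}\label{eq:holder}
\bE_t[\xi\,\ell_s]\le\big(\bE_t\,\xi^{48}\big)^{1/48}\big(\bE_t\,\ell_s^{22/23}\big)^{23/24}\big(\bE_t(\ell^*)^4\big)^{1/48}\le Ct^{1/20}\big(\bE_t\,\xi^{48}\big)^{1/48},
\end{equation}
because the middle factor is bounded by \eqref{eq:dom} and Theorem~\ref{thm:MT}. The choice $\xi=1$ proves the first claim.

For the second, put $\rho=\eps t^{4/5}\le1$. By \eqref{eq:D}, $\langle N\rangle_t/\rho^2\le K^2\ell^*/t^{3/5}$ is moderate. So is $N_t/\rho$, since any continuous local martingale starting from zero satisfies
\[
\bE_te^{\lambda N_t}\le\big(\bE_te^{2\lambda^2\langle N\rangle_t}\big)^{1/2},\qquad\lambda\in\R.
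\]
Hence $D_t=e^{\rho\zeta}$ with a moderate $\zeta$. By convexity, $|D_t-1|\le\rho e^{|\zeta|}$, and we apply \eqref{eq:holder} with $\xi=\rho e^{|\zeta|}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The balance of mass}

We begin with \eqref{eq:idea}. Note that $|F(h)|\le K\ell(h)$ for all $h\in\BI$.

\begin{lemma}\label{lem:mass}
For all $\eps>0$, $t>0$ and $h\in\BI$,
\[
\Big|V_\eps t-\eps\int_0^t\E^\eps_hF(v_s)\,ds\Big|\le\ell(h)+\E^\eps_h\,\ell(v_t).
\]
\end{lemma}

\begin{proof}
The mass $\Xi(h)=\int_\R(h-H)\,dx$ satisfies $L(h)\le\Xi(h)\le R(h)$. Test \eqref{eq:v} against a smooth compactly supported function equal to $1$ on $[-n,n]$. On the event that both edges stay in $(-n,n)$ up to the time $t$, the Laplacian contributes nothing. Letting $n\to\infty$, we obtain
\[
\Xi(v_t)-\Xi(h)=\eps\int_0^tF(v_s)\,ds+\int_0^t\!\!\int_\R\sqrt{v_s(1-v_s)}\,W(dx\,ds).
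\]
The last term has mean zero, as its quadratic variation is at most $t\sup_{s\le t}\ell(v_s)$, which is integrable by Lemma~\ref{lem:edge}. On the other hand, \eqref{eq:sandwich} and \eqref{eq:order} give
\[
\E^\eps_hL(v_t)-R(h)\le V_\eps t\le\E^\eps_hR(v_t)-L(h).
\]
Both bounds differ from $\E^\eps_h\Xi(v_t)-\Xi(h)$ by at most $\ell(h)+\E^\eps_h\ell(v_t)$.
\end{proof}

\subsection{The passage to the stationary interface}

Define
\[
a_f(t)=\frac1t\int_0^t\bE_tF(w_s)\,ds.
\]
This is finite by Lemma~\ref{lem:width}, and it does not depend on $\eps$. We divide the inequality of Lemma~\ref{lem:mass} by $\eps t$, rewrite its expectations by \eqref{eq:girs}, and integrate in $h$ against $\mu(\,\cdot\mid A_t)$. For $\eps\le t^{-4/5}$, Lemma~\ref{lem:width} then gives
\[
\Big|\frac{V_\eps}\eps-a_f(t)\Big|\le\frac{\bE_t\,\ell_0+\bE_t[D_t\ell_t]}{\eps t}+K\sup_{s\le t}\bE_t\big[|D_t-1|\,\ell_s\big]\le Ct^{1/20}\Big(\frac1{\eps t}+\eps t^{4/5}\Big).
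\]
In particular,
\begin{equation}\label{eq:key}
\Big|\frac{V_\eps}\eps-a_f(t)\Big|\le Ct^{-1/20}\qquad\text{whenever}\quad\tfrac12t^{-9/10}\le\eps\le t^{-9/10}.
\end{equation}
The value $\eps=(2t)^{-9/10}$ is admissible in \eqref{eq:key} both for $t$ and for $2t$. Therefore,
\begin{equation}\label{eq:cauchy}
|a_f(2t)-a_f(t)|\le Ct^{-1/20},
\end{equation}
and the sequence $a_f(2^kt)$ has a finite limit as $k\to\infty$.

Let us identify this limit. Since $F$ is translation invariant, \eqref{eq:dom} shows that
\[
a_f(t)=\int Fp_t\,d\mu,
\]
where $p_t\le1/\mu(A_t)\le2$ is a probability density that does not depend on $f$. As $\mu(A_t)\to1$, we have $p_t\to1$ in $L^1(\mu)$. The nonlinearity $g(u)=\sqrt{u(1-u)}$ satisfies \eqref{eq:f}, so \eqref{eq:cauchy} holds for $g$ as well. By Fatou's lemma,
\[
\int\Big(\int_\R g(h(x))\,dx\Big)\mu(dh)\le\lim_{k\to\infty}a_g(2^kt)<\infty.
\]
Since $|f|\le Kg$, it follows that $F\in L^1(\mu)$, and then $a_f(t)\to c_f$ by dominated convergence. Summing \eqref{eq:cauchy} over the times $2^kt$, $k\ge0$, we get
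\[
|a_f(t)-c_f|\le Ct^{-1/20}.
\]
Finally, we take $t=\eps^{-10/9}=\sigma^{40/9}$ in \eqref{eq:key} and recall \eqref{eq:scale}. For all large $\sigma$,
\[
|\sigma^2V(\sigma)-c_f|=\Big|\frac{V_\eps}\eps-c_f\Big|\le Ct^{-1/20}=C\sigma^{-2/9}.
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
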